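# Monoid varieties with weakly permuting fully invariant congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev and Vernikov classified the monoid varieties on whose free objects any two fully invariant congruences satisfy $\alpha\beta=\beta\alpha$. They asked for the classification under the weaker condition $\alpha\beta\alpha=\beta\alpha\beta$. We give this classification in full.

## 1. Introduction

A variety is *$fi$-permutable* if any two fully invariant congruences $\alpha,\beta$ on each of its free objects permute. It is *weakly $fi$-permutable* if they satisfy $\alpha\beta\alpha=\beta\alpha\beta$. For brevity we call such a variety **weak**.

### Notation

We write $\mathbf V^\delta$ for the dual of $\mathbf V$, and $\mathbf V\{\Sigma\}$ for the subvariety defined by identities $\Sigma$. A bar $|$ in a word stands for a new letter occurring only once. The $k$th bars on the two sides of an identity denote the same letter. Put

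$$\sigma_1:\ xy|x|y\approx yx|x|y,\qquad \sigma_2:\ x|y|xy\approx x|y|yx,\qquad \sigma_3:\ x|xy|y\approx x|yx|y,$$

$$\alpha_1:\ xy|x|x|y\approx yx|x|x|y,\qquad \alpha_2:\ xy|x|y|x\approx yx|x|y|x,$$

$$\alpha_3:\ xy|y|x|x\approx yx|y|x|x,\qquad \kappa:\ xy|xy\approx yx|xy,\qquad \mu:\ xyxzx\approx x^2yz.$$

For $n,m\ge0$, let $p=z_1|\cdots z_n|$, $h=z_{n+1}|\cdots z_{n+m}|$ and $r=|z_{n+1}\cdots|z_{n+m}$. Let $q$ be any ordering of $z_1,\dots,z_{n+m}$.

- The identity $p\,xy|h\,xqy\approx p\,yx|h\,xqy$ is a *c-identity of size $(n,m)$*.
- The word $p\,xqx\,r$ is a *framed word*. Its *collapsing identity* is $p\,xqx\,r\approx p\,x^2q\,r$. The $z_i$ in $p$ are its *left* letters and those in $r$ are its *right* letters. It is *alternating* if $q$ has the form left, right, …, left, right.

Let $\mathbf{SL}$ be the variety of semilattice monoids, and put
$$\mathbf C_n=\operatorname{var}\{x^n\approx x^{n+1},\ xy\approx yx\},\qquad \mathbf A=\operatorname{var}\{x^2\approx x^3,\ x^2y\approx yx^2\}.$$

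### Previous results

**Theorem A** (Gusev and Vernikov [1, Theorem 1.1 and Corollary 5.2]). *A monoid variety is $fi$-permutable if and only if it consists of groups, or consists of idempotent monoids, or it or its dual lies in one of the following:*

- $\mathbf K=\operatorname{var}\{xyx\approx xyx^2,\ x^2y\approx x^2yx,\ x^2y^2\approx y^2x^2\}$;
- $\mathbf P_n=\operatorname{var}\{x^n\approx x^{n+1},\ x^ny\approx yx^n,\ xyx\approx x^2y\}$;
- $\mathbf N_\infty=\mathbf A\{\sigma_2,\sigma_3,\alpha_1,\alpha_2,\alpha_3\}$;
- $\mathbf Q_{i,j}$ $(1\le i,j\le3)$, *defined in $\mathbf A$ by $\sigma_3$, all c-identities and their duals, the $\alpha_k$ with $k\ne i$, and the duals of the $\alpha_k$ with $k\ne j$;*
- $\mathbf R$, *defined in $\mathbf A$ by $\sigma_1$, $\sigma_2$ and the collapsing identities of all alternating framed words.*

They also showed that a weak variety is completely regular or aperiodic. They posed the description of both kinds as [1, Problem 7.2], and left open whether every completely regular monoid variety is weak. To my knowledge these questions have remained open.

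For completely regular *semigroup* varieties the corresponding problem was solved by Vernikov [10]. Gusev [4] has since classified the aperiodic monoid varieties with distributive subvariety lattice. That result does not decide weak permutability, but we use one of its ingredients in Section 8.

### The new result

Put
$$\mathbf J_0=\operatorname{var}\{xyx\approx xyx^2,\ \ x^2y^2\approx y^2x^2,\ \ x|x|x|x\approx x|x||x\},\qquad \mathbf J'=\mathbf J_0\{\sigma_1\}.$$
Let $\mathbf J$ be defined in $\mathbf J_0$ by $\kappa$ and the collapsing identities of all framed words without left letters. This is Gusev's limit variety [3].

Let $\mathbf G$ be defined by
$$xyx\approx x^2yx\approx xyx^2,\qquad (xy)^2\approx(yx)^2,\tag{1}$$
$$xy|xZy\approx yx|xZy,\qquad xZy|xy\approx xZy|yx\qquad(Z=z_1^2\cdots z_n^2,\ n\ge0).\tag{2}$$
This is the variety $\mathbf D_{15}$ of [4]. Put
$$\mathbf G_1=\mathbf G\{\,y|xy|x\approx y|(xy)^2|x\,\},$$
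$$\mathbf G_2=\mathbf G\{\,xy|x|y\approx(xy)^2|x|y,\ \ x|y|xy\approx x|y|(xy)^2\,\}.$$

**Main Theorem.** *A monoid variety $\mathbf V$ is weakly $fi$-permutable if and only if one of the following holds:*

1. *$\mathbf V$ is $fi$-permutable, that is, listed in Theorem A.*
2. *$\mathbf V$ is completely regular.*
3. *$\mathbf V=\mathbf C_n\vee\mathbf W$, where $n\ge3$ and $\mathbf W$ is an $fi$-permutable subvariety of $\mathbf A\{\mu\}$.*
4. *$\mathbf V$ or $\mathbf V^\delta$ lies in $\mathbf J$ or in $\mathbf J'$.*
5. *$\mathbf V$ lies in $\mathbf G_1$ or in $\mathbf G_2$.*

This solves both parts of [1, Problem 7.2].

## 2. Tools

Write $u\sim_{\mathbf X}v$ if $\mathbf X$ satisfies $u\approx v$. The fully invariant congruences on $\mathbf V$-free monoids are induced by the relations $\sim_{\mathbf X}$ with $\mathbf X\subseteq\mathbf V$. Deleting letters preserves these relations. Hence $\mathbf V$ is weak if and only if, for all $\mathbf X,\mathbf Y\subseteq\mathbf V$,
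$$u\sim_{\mathbf X\wedge\mathbf Y}v\quad\Longrightarrow\quad u\sim_{\mathbf X}u'\sim_{\mathbf Y}v'\sim_{\mathbf X}v\ \text{ for some }u',v'.\tag{W}$$
Condition (W) is trivial for comparable $\mathbf X,\mathbf Y$. Weakness passes to subvarieties and duals. When we refute (W), $u'$ and $v'$ denote arbitrary words $\mathbf X$-equivalent to $u$ and $v$, respectively.

A set of words is *stable* for $\mathbf V$ if it is a union of $\sim_{\mathbf V}$-classes. A word $w$ is an *isoterm* if $\{w\}$ is stable. We use these notions as in the work of Jackson [5] and O. Sapir [9]. An *application* of $a\approx b$ replaces a factor $\varphi(a)$ by $\varphi(b)$, or conversely, for a substitution $\varphi$. A set that is stable for $\mathbf V$ and closed under applications of $\Sigma$ is stable for $\mathbf V\{\Sigma\}$. We write $x^+$ for the set of positive powers of $x$.

A letter is *simple* in a word if it occurs once, and *multiple* if it occurs more often. The simple letters cut the word into possibly empty *blocks*. The *skeleton* consists of the sequence of simple letters and the set of multiple letters. For a multiple letter $x$, let $f(x)$, $s(x)$, $\ell(x)$ be the numbers of the blocks containing its first, second and last occurrences.

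The *index* of an aperiodic variety is the least $k\ge1$ for which it satisfies $x^k\approx x^{k+1}$. Let $S(w)$ be the Rees quotient of the free monoid by the ideal of non-factors of $w$. Put
$$\mathbf D_2=\operatorname{var}S(x|x),\qquad \mathbf D_3=\operatorname{var}S(x|x|x),$$
$$\mathbf E=\operatorname{var}\{x^2\approx x^3,\ x^2y^2\approx y^2x^2,\ xyx\approx x^2y\},\qquad \mathbf B=\mathbf E\vee\mathbf E^\delta,\qquad \mathbf F=\mathbf K\{\kappa\}.$$

We use the following known facts. Numbers in [1] refer to the arXiv version.

**(F1)** A weak variety is completely regular or aperiodic. An aperiodic variety has index greater than $k$ if and only if $x^k$ is an isoterm, if and only if it contains $\mathbf C_{k+1}$. Also, $S(w)\in\mathbf V$ if and only if $w$ is an isoterm for $\mathbf V$. [1, Lemmas 7.1, 2.8, 2.7]

**(F2)** Let $k\in\{2,3\}$. If $\mathbf D_k\not\subseteq\mathbf V$, then $\mathbf V$ satisfies $x|\cdots|x\approx x^{e_1}|\cdots|x^{e_k}$ with some $e_i\ge2$. If $\mathbf D_k\subseteq\mathbf V$, and each letter occurs in $w$ at most $k$ times and at most once per block, then every word equivalent to $w$ arises by permuting letters within blocks. [1, Lemmas 2.12, 3.1]

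**(F3)** If $\mathbf V$ has index $n\ge2$ and $\mathbf E\not\subseteq\mathbf V$, then $\mathbf V$ satisfies $x^nyx^n\approx yx^n$. [1, Lemma 2.13]

**(F4)** Every subvariety of $\mathbf A$ is comparable with $\mathbf D_2$. The variety $\mathbf D_2$ satisfies $\sigma_1,\sigma_2,\sigma_3$, and its subvarieties form a chain. [1, Lemmas 2.11, 3.3]

**(F5)** Modulo $x^2y\approx yx^2$, the identity $\sigma_3$ implies the collapsing identities of alternating framed words. These in turn imply $axbxc\approx ax^2bc$ whenever all letters of the word $b$ are multiple in $axbxc$. [1, Lemmas 3.11, 3.8]

**(F6)** Two words are $\mathbf E$-equivalent exactly when their skeletons and $f$ agree. They are $\mathbf F$-equivalent exactly when their skeletons, $f$ and $s$ agree [2, Propositions 4.2, 6.9]. Consequently $\mathbf B$-equivalence is determined by the skeleton, $f$ and $\ell$.

**(F7)** The only incomparable pairs of subvarieties of $\mathbf J$ are $\{\mathbf E,\mathbf E^\delta\}$, $\{\mathbf F,\mathbf E^\delta\}$ and $\{\mathbf F,\mathbf B\}$. [3, Fig. 1]

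**(F8)** A weak variety has a modular subvariety lattice [6]. A variety that satisfies (1) and has a modular subvariety lattice also satisfies (2) [4, Lemma 4.3, Proposition 5.2 and their duals]. The identities in [4] contain extra letters, whose deletion gives (2).

## 3. Completely regular varieties

**Proposition 3.1.** *Every completely regular monoid variety is weak.*

*Proof.* Let $\mathbf X,\mathbf Y$ satisfy $x\approx x^{n+1}$. Their congruences permute if both are group varieties. They also permute if both contain $\mathbf{SL}$, by the theorem of Pastijn [7] and Petrich and Reilly [8]; see [1, Lemma 2.6].

So let $\mathbf X$ be a group variety and $\mathbf Y\supseteq\mathbf{SL}$. We verify (W) in both orders. Put $\mathbf H=\mathbf Y\{x^n\approx1\}$. Then $\mathbf X\wedge\mathbf Y=\mathbf X\wedge\mathbf H$, and $\sim_{\mathbf X}$ permutes with $\sim_{\mathbf H}$.

For a word $c$, let $\varphi_c$ send each letter $x$ to $c^nxc^n$. The $\mathbf Y$-free monoid is a semilattice of completely simple semigroups. Thus, for $x$ occurring in $c$, the element $\varphi_c(x)$ lies in the maximal subgroup with identity $c^n$. This group belongs to $\mathbf H$. Therefore, if $a,b$ use only letters of $c$,
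$$a\sim_{\mathbf H}b\ \Longrightarrow\ c^n\varphi_c(a)\sim_{\mathbf Y}c^n\varphi_c(b).\tag{3}$$

Let $u\sim_{\mathbf X\wedge\mathbf Y}v$. Choose $w$ with $u\sim_{\mathbf X}w\sim_{\mathbf H}v$, and take $c=wv$. Then
$$u\sim_{\mathbf X}c^n\varphi_c(w)\sim_{\mathbf Y}c^n\varphi_c(v)\sim_{\mathbf X}v.$$

For the other order, let $d$ be the restriction of $v$ to the letters of $u$. Deletion gives $u\sim_{\mathbf X\wedge\mathbf Y}d$, and hence $v\sim_{\mathbf X\wedge\mathbf Y}d$. Choose $w$, using only letters of $u$, with $u\sim_{\mathbf H}w\sim_{\mathbf X}d$. Since $u^{n-1}w\sim_{\mathbf H}1$, (3) gives
$$u\sim_{\mathbf Y}u\,\varphi_u(u^{n-1}w)\sim_{\mathbf X}d.$$
The same argument applies to $v$. So $u$ and $v$ are $\mathbf Y$-equivalent to two words in the $\mathbf X$-class of $d$. ∎

## 4. A sliding lemma

**Lemma 4.1.** *Let $w=p\,xqx\,r$ be a framed word with $q$ nonempty, and let $\mathbf V$ satisfy $\sigma_2$. In either of the following cases, $\mathbf V$ is not weak.*

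*(A) The word $w$ is alternating, and $w$ and both sides of $\sigma_3$ are isoterms.*

*(B) The word $w$ has no left letters, $\mathbf V$ preserves the skeleton and $f,s,\ell$, and the sets $[w]$, $[xy|x|y]$, $[yx|x|y]$ are stable. Here $[t]$ consists of the words obtained from $t$ by raising second occurrences to positive powers.*

*Proof.* In case (A), put $[t]=\{t\}$. Let $z$ be the last letter of $q$. Obtain $r'$ from $r$ by replacing $z$ with $c_1|c_3|z|z'|c_2$, using new letters. In case (A), put $p'=d_0|d_1|d_2|d_3|p$ with new letters $d_i$. In case (B), let $p'$ and all $d_i$ be empty. Put
$$u=p'\,x\,qd_0z'd_1\,c_1d_2c_2d_3c_3\,x\,r',\qquad v=p'\,x\,qd_0z'd_1\,x\,c_1d_2c_2d_3c_3\,r'.$$
Let $w_0$ be $u$ with $x$ deleted. For $i=1,2,3$, let $\pi_i$ delete $d_2,d_3$ and the $c_j$ with $j\ne i$, and put $w_i=\pi_i(u)$.

All four sets $[w_i]$ are stable for $\mathbf V$. Indeed, the hypotheses fix the blocks and the order of all letters other than $x$. For $i\ge1$, deleting all new letters and bars from $w_i$ gives $w$, which fixes the position of the first $x$. Keeping $c_i$ in place of $z$ gives another copy of $w$, which fixes the position of the remaining $x$'s.

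Pass from $v$ to $u$ by moving the second $x$ rightwards. It crosses $d_2,d_3$ by $\sigma_2$. Let $\varepsilon_j$ be the identity between the two consecutive words in which it crosses $c_j$.

*Claim.* An application of $\varepsilon_j$ changes no word of $[w_0]$. For $i\ge1$, it changes no word of $[w_i]$ if exactly one of $i,j$ equals $2$.

In these words, every factor consisting of non-first occurrences is a power of one letter. So the substitution $\varphi$ sends each multiple letter to a possibly empty power of a letter. If the word changes, then $\varphi(x)$ and $\varphi(c_j)$ are nonempty powers of different letters, and one block contains $\varphi(c_j)$ and both copies of $\varphi(x)$. This is impossible in $[w_0]$.

In $[w_i]$, it forces $\varphi(x)$ to be a power of $x$, and $\varphi(c_j)=c_i$ to precede its second copy. The first copy is then the first $x$. Hence every right letter of $w_i$ is the image of a right letter of $\varepsilon_j$, and the order of their second occurrences is preserved.

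Suppose $a$ right letters precede $z$ in $r$ and $b$ follow it. If $i=2$, then $a+2$ right letters precede $c_2$ in the tail of $w_2$, but at most $a+1$ precede $c_j$ in $r'$. If $j=2$, then $b+2$ right letters follow $c_i$ in the tail of $w_i$, but only $b$ follow $c_2$ in $r'$. Both cases are impossible, which proves the claim.

Take $\mathbf X=\mathbf V\{\varepsilon_2\}$ and $\mathbf Y=\mathbf V\{\varepsilon_1,\varepsilon_3\}$, so that $u\sim_{\mathbf X\wedge\mathbf Y}v$. The sets $[w_0],[w_1],[w_3]$ are stable for $\mathbf X$, and $[w_2]$ is stable for $\mathbf Y$. Deleting $x$ from $t\in\{u',v'\}$ gives a word of $[w_0]$. Therefore
$$\pi_3(t)\in[w_3]\ \Rightarrow\ \pi_2(t)\in[w_2]\ \Rightarrow\ \pi_1(t)\in[w_1].$$
Now $\pi_3(u')\in[w_3]$ and $\pi_1(v')\notin[w_1]$. So $\pi_2(u')\in[w_2]$ and $\pi_2(v')\notin[w_2]$, and (W) fails. ∎

## 5. The case where $xyx$ is an isoterm

By (F2), if $xyx$ is an isoterm and $\sigma_i$ fails, then both sides of $\sigma_i$ are isoterms.

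We also use a simple observation. If no two-letter factor of $t$ is repeated, then a substitution mapping a word onto a factor of $t$ sends each multiple letter to a letter or to the empty word.

**Lemma 5.1.** *Let $\mathbf V\supseteq\mathbf D_2$ be weak and aperiodic. Then:*

*(a) $\mathbf V$ satisfies $x^2y\approx yx^2$;*

*(b) $\mathbf V$ satisfies $\sigma_3$, or both $\sigma_1$ and $\sigma_2$;*

*(c) if its index is at least $3$, it satisfies $xyxzx\approx x^3yz$.*

*Proof.* (a) Take $\mathbf X=\mathbf D_2$ and $\mathbf Y=\mathbf V\{xyx\approx x^2y\}$. The words $xyxz$ and $yxzx$ are isoterms for $\mathbf X$, and
$$xyxz\sim_{\mathbf Y}x^2yz\sim_{\mathbf X}yx^2z\sim_{\mathbf Y}yxzx.$$
By (W) they are $\mathbf Y$-equivalent, so $\mathbf Y$ satisfies $x^2y\approx yx^2$. Both $\mathbf E$ and $S(yx^2)$ violate this identity and satisfy $xyx\approx x^2y$. Hence $\mathbf V$ contains neither. Dually, it does not contain $\mathbf E^\delta$.

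For index $2$, apply (F3) and its dual. For larger index, the non-isoterm $yx^2$ is equivalent to a different rearrangement of itself. Since $xyx$ is an isoterm, this must be $x^2y$.

(b) By duality, it suffices to rule out that both $\sigma_3$ and $\sigma_1$ fail. In that case take $\mathbf X=\mathbf V\{\sigma_1\}$ and $\mathbf Y=\mathbf V\{\sigma_3\}$. Neither identity applies nontrivially to a side of the other. Hence $x|yxz|y|z$ and $x|zxy|y|z$ are isoterms for $\mathbf X$ and are not $\mathbf Y$-equivalent. They are equivalent under $\sigma_1,\sigma_3$ together, contradicting (W).

(c) The words $xyxz$ and $xyxzx$ are isoterms for $\mathbf D_3$. They are equivalent in $\mathbf D_3\wedge\mathbf C_3$ but not in $\mathbf C_3$. So $\mathbf D_3\not\subseteq\mathbf V$, and (F2) gives $xyxzx\approx x^ayx^bzx^c$ with some exponent at least $2$. Since $x^2$ is an isoterm, $a+b+c\ge3$.

If $a+b+c>3$, then $x^3\approx x^4$. So $x^3$ is central and absorbs $x$, and the right side reduces to $x^3yz$.

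Otherwise the right side is equivalent to $x^2t$ with $t\in\{xyz,yxz,yzx\}$. Delete $y$ in the first two cases and $z$ in the third. The result shows that $x^3$ is central, and again the right side reduces to $x^3yz$. ∎

**Proposition 5.2.** *Every weak subvariety $\mathbf V$ of $\mathbf A$ is $fi$-permutable. Moreover, it satisfies $\sigma_3$ or lies in $\mathbf R$.*

*Proof.* By (F4), assume $\mathbf D_2\subseteq\mathbf V$.

Suppose first that $\sigma_3$ fails, so that $\sigma_1,\sigma_2$ hold. If $\mathbf V\not\subseteq\mathbf R$, choose a shortest alternating framed word $w=p\,xqx\,r$ whose collapsing identity fails. In this situation, [1, Lemma 3.10] says that either $w$ is an isoterm, or $w$ is equivalent to a different word $p\,q_1xq_2xq_3\,r$, where $q=q_1q_2q_3$ and all $q_i$ have even length. In the latter case, minimality and centrality of $x^2$ yield the collapsing identity. So $w$ is an isoterm, contradicting Lemma 4.1(A).

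Now let $\sigma_3$ hold. Within $\mathbf A$, each of $\mu$ and $\sigma_1$ implies every $\alpha_i$. So, by (F2), if $\alpha_i$ fails in a subvariety of $\mathbf A$, then $x|x|x$ and both sides of $\alpha_i$ and of $\sigma_1$ are isoterms for it.

*Step 1. At most one $\alpha_i$ fails.*

Suppose $\alpha_i$ and $\alpha_j$ fail, with $i\ne j$. A nontrivial application of one to a side of the other would have to fix $x$ and $y$, by their numbers of occurrences. The order of the later occurrences excludes this. So $\alpha_i$ fails in $\mathbf X=\mathbf V\{\alpha_j\}$, and $\alpha_j$ fails in $\mathbf Y=\mathbf V\{\alpha_i\}$.

Form a tail $t$ from $a,a,b,b',c$, each preceded by a bar. Place $b,b'$ relative to the two $a$'s as $y$ is placed relative to the two later $x$'s in $\alpha_i$. Place $c$ as in $\alpha_j$. Then $u=abcb't$ and $v=bcb'at$ are equivalent in $\mathbf X\wedge\mathbf Y$.

The variety $\mathbf X$ only permutes the first block, and it preserves the order of each pair $\{a,b\}$, $\{b,c\}$, $\{c,b'\}$, $\{b',a\}$. So $u,v$ are isoterms for $\mathbf X$. They are not $\mathbf Y$-equivalent, because $u\approx v$ implies $\alpha_j$. This contradicts (W).

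*Step 2. If $\sigma_2$ fails, all c-identities hold.*

Suppose one of size $(n,m)$ fails. By adding a letter, we get failing c-identities $w_1\approx w_1'$ of size $(n+1,m)$ and $w_2\approx w_2'$ of size $(n,m+1)$. Write their parts as $p_i,h_i,q_i$, using disjoint alphabets for $i=1,2$.

A subvariety of $\mathbf A$ violating $\sigma_2$ only permutes letters within the blocks of such words. In the last block, it preserves the order of two letters whose first occurrences lie in different blocks. Hence all four words are isoterms for $\mathbf V$.

Suppose an application of a c-identity of size $(n',m')$ changes $w_i$ or $w_i'$. The only multiple letters there with adjacent first occurrences are $x,y$. The order of their second occurrences gives $\varphi(x)=x$ and $\varphi(y)=y$. Thus $\varphi(q)=q_i$, and the multiple letters of $p_i$ and $h_i$ come from distinct letters of $p$ and $h$, respectively. So $(n',m')$ is coordinatewise at least the size of $w_i\approx w_i'$.

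Define $\mathbf X$ in $\mathbf V$ by all c-identities with $n'=n$, and $\mathbf Y$ by all those with $m'=m$. Then $w_1,w_1'$ are isoterms for $\mathbf X$, and $w_2,w_2'$ are isoterms for $\mathbf Y$. In particular, $\mathbf X$ violates $\sigma_2$. Put
$$u=p_1p_2\,ybcb'\,|\,h_1h_2\,b'b\,q_1\,y\,q_2\,c,\qquad v=p_1p_2\,bcb'y\,|\,h_1h_2\,b'b\,q_1\,y\,q_2\,c.$$
The first $y$ crosses $b,c,b'$ by c-identities of sizes $(n+1,m)$, $(n,m+1)$, $(n+2,m)$. So $u\sim_{\mathbf X\wedge\mathbf Y}v$.

The isoterms $w_1,w_1'$ force the order $y,b,c$ of first occurrences in $u'$, and the order $c,b',y$ in $v'$. Restrict $u',v'$ to $y$, $c$, the displayed bar and the letters of $p_2h_2$. The results are copies of $w_2$ and $w_2'$. So (W) fails.

*Step 3. If $\kappa$ fails, then $\mathbf V\subseteq\mathbf N_\infty$.*

By Step 2, $\sigma_2$ holds. Suppose $\alpha_i$ fails, and take $\mathbf X=\mathbf V\{\kappa\}$ and $\mathbf Y=\mathbf V\{\mu\}$. Each side of $\alpha_i$ has just one adjacent pair of multiple letters, so it remains an isoterm for $\mathbf X$. The set $\{xy|xy,\ xy|yx\}$ is stable for $\mathbf V$. It is also stable for $\mathbf Y$, since its words contain no square and no letter three times.

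Let $t$ be a tail with blocks $a$, $a$, $bb'$, each preceded by a bar, where $bb'$ is placed as $y$ is in $\alpha_i$. Then $u=bab't$ and $v=b'abt$ are equivalent in $\mathbf X\wedge\mathbf Y$. Their first blocks are preserved by $\mathbf X$. Restriction to $b,b'$ and the first bar shows that $u'\not\sim_{\mathbf Y}v'$, contradicting (W).

Finally, by Step 3 and its dual, we may assume that $\kappa$ and its dual hold. Together, $\kappa$ and $\sigma_2$ imply all c-identities. So Step 2 and its dual show that all c-identities and their duals hold. Step 1 and its dual give $\mathbf V\subseteq\mathbf Q_{i,j}$ for some $i,j$. ∎

For a variety $\mathbf X$, put $\mathbf X^\circ=\mathbf X\{x^2\approx x^3\}$. Let $H(w)$ be the set of letters occurring at least three times in $w$. Let $w_H$ denote $w$ with the letters of $H$ deleted, and put
$$\widehat w=\Big(\prod_{x\in H(w)}x^2\Big)w_{H(w)}.$$
To *extract* a letter means to move all its occurrences to the front of the word.

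**Lemma 5.3.** *Let $\mathbf X$ have index $k\ge2$ and satisfy $x^2y\approx yx^2$, $xyxzx\approx x^3yz$, and one of $\sigma_1,\sigma_3$. Then $u\sim_{\mathbf X^\circ}v$ implies $\widehat u\sim_{\mathbf X}\widehat v$. Moreover, $\mathbf X=\mathbf C_k\vee\mathbf X^\circ$.*

*Proof.* All powers $x^e$ with $e\ge2$ are central, and the letters of $H(w)$ can be extracted. So $w\sim_{\mathbf X^\circ}\widehat w$, which settles the case $k=2$.

Let $k\ge3$. It suffices to prove the implication for an identity of $\mathbf X$ and for one application of $x^2\approx x^3$. If $u\sim_{\mathbf X}v$, then $H(u)=H(v)$, and deletion gives $\widehat u\sim_{\mathbf X}\widehat v$.

Let $u=ba^2c$ and $v=ba^3c$. Every letter of $a$ can be extracted from both words. For $u$, first extract those occurring at least three times. What remains of $a^2$ is the square of a word with distinct letters. Either $\sigma_1$ or $\sigma_3$ brings the two occurrences of its first letter together, and we continue by induction. Thus $u,v$ are $\mathbf X$-equivalent to words differing only in extracted exponents, all at least $2$. By the preceding paragraph, $\widehat u\sim_{\mathbf X}\widehat v$.

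Finally, let $u\approx v$ hold in $\mathbf C_k\vee\mathbf X^\circ$. Then $H(u)=H(v)=H$, and the implication gives $u_H\sim_{\mathbf X}v_H$. The extracted powers agree modulo $x^k\approx x^{k+1}$. So $u\sim_{\mathbf X}v$. ∎

By Lemmas 5.1 and 5.3 and Proposition 5.2, **every weak aperiodic variety containing $\mathbf D_2$ satisfies item 1 or 3 of the Main Theorem.**

**Proposition 5.4.** *The varieties in item 3 are weak.*

*Proof.* Let $\mathbf V=\mathbf C_n\vee\mathbf W$. Its subvarieties not containing $\mathbf C_2$ lie in $\mathbf{SL}$ and are comparable with all the others. So we may assume that $\mathbf W$, $\mathbf X$, $\mathbf Y$ all contain $\mathbf C_2$. By Proposition 5.2, $\mathbf V$ satisfies the hypotheses of Lemma 5.3 and the conclusion of (F5).

We have $\mathbf V^\circ=\mathbf W$. Indeed, if $u\sim_{\mathbf W}v$, then $\widehat u\sim_{\mathbf W}\widehat v$, and each letter occurs equally often in these two words. Hence $\widehat u\sim_{\mathbf V}\widehat v$, so $u\sim_{\mathbf V^\circ}v$.

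Let $u\sim_{\mathbf X\wedge\mathbf Y}v$. Since $\mathbf W$ is $fi$-permutable, $u\sim_{\mathbf X^\circ}w\sim_{\mathbf Y^\circ}v$ for some $w$. Lemma 5.3 gives
$$\widehat u\sim_{\mathbf X}\widehat w\sim_{\mathbf Y}\widehat v.\tag{4}$$
This proves (W) if $\mathbf X$ has index $2$. Otherwise put $H=H(u)\cup H(v)$. In each of the following cases, $\mathbf X$ can extract all letters of $H$ from both words.

- $\mathbf Y$ has index at least $3$. Then $H(u)=H(v)$.
- $\mathbf D_2\subseteq\mathbf X\wedge\mathbf Y$. A letter of $H$ occurring just twice in one word must then occur twice in one block, and (F5) applies.
- $\mathbf D_2\not\subseteq\mathbf X$. Then $\mathbf X$ satisfies $xyx\approx x^2y$.

In the only remaining case, $\mathbf Y\subseteq\mathbf D_2\subseteq\mathbf X$ by (F4), and (W) is trivial.

So assume $u\sim_{\mathbf X}au_H$ and $v\sim_{\mathbf X}bv_H$, where $a,b$ are the products of extracted powers. The identity $a\approx b$ holds in whichever of $\mathbf X,\mathbf Y$ has the smaller index. Applying (4) to $u_H,v_H$ gives $u_H\sim_{\mathbf X}t\sim_{\mathbf Y}v_H$ for some $t$. Together these prove (W). ∎

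## 6. Reduction when $xyx$ is not an isoterm

**Proposition 6.1.** *Let $\mathbf V$ be weak and aperiodic, with $\mathbf D_2\not\subseteq\mathbf V$. Then either $\mathbf V$ is $fi$-permutable, or $\mathbf B\subseteq\mathbf V$ and one of $\mathbf V,\mathbf V^\delta$ satisfies*
$$xyx\approx xyx^2,\qquad (xy)^2\approx(yx)^2.\tag{5}$$

*Proof.* Index $1$ is covered by Theorem A.

Suppose the index is $n\ge3$. By (F2), $xyx$ is equivalent to $x^2y$ or to $yx^2$. If $\mathbf E\subseteq\mathbf V$, then $yx^2$ is an isoterm. Take $\mathbf X=\operatorname{var}S(yx^2)$ and $\mathbf Y=\mathbf E$. Then
$$yx^2\sim_{\mathbf Y}yx^3\sim_{\mathbf X}x^3y\sim_{\mathbf Y}x^2y.$$
But no $\mathbf E$-class meets both of the $\mathbf X$-classes $\{yx^2\}$ and $\{x^2y,xyx\}$, contradicting (W). So $\mathbf E\not\subseteq\mathbf V$, and dually $\mathbf E^\delta\not\subseteq\mathbf V$. By (F3), $\mathbf V$ lies in $\mathbf P_n$ or its dual.

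Suppose the index is $2$. If $\mathbf V$ contains neither $\mathbf E$ nor $\mathbf E^\delta$, then $\mathbf V\subseteq\mathbf D_2$ by (F3) and (F4).

Otherwise let $\mathbf X\subseteq\mathbf V$ be one of them, and put $\mathbf Y=\mathbf V\{x\approx x^2\}$. The words $xy,yx$ are isoterms for $\mathbf X$ and are equivalent in $\mathbf X\wedge\mathbf Y$. By (W), every idempotent monoid in $\mathbf V$ is commutative.

By (F2), $\mathbf V$ satisfies $xyx\approx xyx^2$ or its dual. Assume the former, and put $e=(xy)^2$ and $g=(yx)^2$ in the $\mathbf V$-free monoid. Then $exe=e$ and $gxg=g$. So $\{1,e,ex\}$ and $\{1,g,xg\}$ are idempotent monoids. Their commutativity gives $e=ex=xg=g$. Thus $(xy)^2\approx(yx)^2$ holds, and the dual case is symmetric.

It remains to treat the case where $\mathbf V$ contains just one of $\mathbf E,\mathbf E^\delta$, say $\mathbf E$. The dual of (F3) gives $x^2yx^2\approx x^2y$, and hence $x^2yx\approx x^2y$. Modulo this identity, $xyx\approx x^2yx$ implies $xyx\approx xyx^2$, so the latter holds in either case. Finally,
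$$x^2y^2\approx(x^2y^2)^2\approx(y^2x^2)^2\approx y^2x^2.$$
So $\mathbf V\subseteq\mathbf K$. ∎

Write $x\prec y$ in a word if every occurrence of $x$ precedes every occurrence of $y$. The *content* of a block is its set of letters.

**Lemma 6.2.** *Let $\mathbf V\supseteq\mathbf B$ satisfy (5).*

*(a) If $xyx\approx x^2yx$ fails, then $\mathbf V$ preserves $s$.*

*(b) If $x^2|x|x^2\approx x^2||x^2$ fails, then $\mathbf V$ preserves block contents.*

*(c) If $x^2y^2\approx y^2x^2$ fails, then $\mathbf V$ preserves $\prec$.*

*Proof.* By (F6), the skeleton, $f$ and $\ell$ are preserved.

(a) An identity changing $s(x)$ restricts to $x|x^a\approx x^b|x^c$ with $b\ge2$ and $a,c\ge1$. This gives $xyx\approx x^2yx$.

(b) If an identity removes $x$ from a block, then $x$ occurs before and after that block on both sides. Restrict to $x$ and the two adjacent bars, and substitute $x^2$ for $x$.

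(c) Only pairs of multiple letters need attention. Suppose $x^ay^b\approx w$, where $w$ contains $yx$. Substitute squares for $x,y$, and multiply by $x^2$ on the left and $y^2$ on the right. This gives $x^2y^2\approx(x^2y^2)^2$, and (5) then gives $x^2y^2\approx y^2x^2$. ∎

## 7. The varieties $\mathbf J$ and $\mathbf J'$

Put
$$\tau:\ x^2y|y\approx x^2yx|y,\qquad U=xx^+y|y^+,\qquad T=xy|x^+|y^+,\qquad T'=yx|x^+|y^+.$$
Consider a variety that satisfies (5) and preserves the skeleton and $f,s,\ell$. Two observations apply to it.

- The words $x^ayx^b|y^c$ with $a+b\ge2$ and $c\ge1$ form a stable set. If $\tau$ fails, its subset $U$ is stable, since an identity leaving $U$ gives $\tau$ after left multiplication by $x^2$.
- The set $T\cup T'$ is stable. If $\sigma_1$ fails, then $T$ and $T'$ are each stable.

**Proposition 7.1.** *Let $\mathbf V\supseteq\mathbf B$ be weak, satisfy (5), and violate $xyx\approx x^2yx$. Then $\mathbf V\subseteq\mathbf J$ or $\mathbf V\subseteq\mathbf J'$.*

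*Proof.* The variety $\mathbf V$ preserves the skeleton and $f,s,\ell$. So does each $\mathbf X$ below. In Steps 1–4 we suppose the assertion false and refute (W).

*Step 1. The identity $x^2|x|x^2\approx x^2||x^2$ holds.*

Let $\mathbf X$ be defined in $\mathbf V$ by this identity, and let $\mathbf Y=\mathbf V\{xyx\approx x^2yx\}$. The set $x^+||x^+$ is stable for $\mathbf V$ by Lemma 6.2(b). It is stable for $\mathbf Y$ because the added identity only changes exponents there.

The words $u=x||x$ and $v=x|x|x$ are equivalent in $\mathbf X\wedge\mathbf Y$. Preservation of $s$ puts $u'$ inside $x^+||x^+$ and $v'$ outside it.

*Step 2. The identity $x^2y^2\approx y^2x^2$ holds.*

Let $\mathbf X$ be defined in $\mathbf V$ by this identity, and keep $\mathbf Y$. By Lemma 6.2(c), $U$ and $xx^+yy^+$ are stable for $\mathbf V$. The first is stable for $\mathbf X$, since adjacent squares in it are powers of the same letter. The second is stable for $\mathbf Y$.

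The words $u=x^2y|y$ and $v=yx^2|y$ are equivalent in $\mathbf X\wedge\mathbf Y$. But $x\prec y$ holds in $u'$ and fails in $v'$, so $u'\not\sim_{\mathbf Y}v'$.

Steps 1 and 2 give $\mathbf V\subseteq\mathbf J_0$. In particular, $\sigma_2$ holds.

*Step 3. The identity $\kappa$ holds.*

Take $\mathbf X=\mathbf V\{\kappa\}$ and $\mathbf Y=\mathbf V\{x^2y\approx x^2yx\}$. Since $\kappa$ fails in $\mathbf V$, so does $\sigma_1$. The sets $T,T'$ remain stable for $\mathbf X$, because distinct letters never have adjacent non-first occurrences in them.

Let $M$ consist of the words $xy|t$ with $t$ of content $\{x,y\}$. It is stable for $\mathbf V$, since $\sigma_2$ holds and $\kappa$ fails. It is stable for $\mathbf Y$, since every square lies in $t$. Now
$$u=xy|x|y\sim_{\mathbf Y}xy|x|yxy\sim_{\mathbf X}yx|x|yxy\sim_{\mathbf Y}yx|x|y=v.$$
Deleting the second bar puts $u'$ inside $M$ and $v'$ outside it.

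*Step 4. One of $\sigma_1,\tau$ holds.*

Take $\mathbf X=\mathbf V\{\sigma_1\}$ and $\mathbf Y=\mathbf V\{\tau\}$. The set $U$ is stable for $\mathbf X$, because distinct letters never have adjacent non-last occurrences in it. The set $T$ is stable for $\mathbf Y$, because $\tau$ only changes exponents in its later blocks.

Together, $\sigma_1$ and $\tau$ imply $x^2y|y\approx yx^2|y$. So $u=yx^2z|y|z$ and $v=zx^2y|y|z$ are equivalent in $\mathbf X\wedge\mathbf Y$. By stability of $U$, the first $y$, the last $x$ and the first $z$ occur in this order in $u'$, and in the opposite order in $v'$. Deleting $x$ shows that $u'\not\sim_{\mathbf Y}v'$.

*Step 5. Conclusion.*

If $\sigma_1$ holds, then $\mathbf V\subseteq\mathbf J'$. Suppose that $\sigma_1$ fails, so $\tau$ holds, and that $\mathbf V\not\subseteq\mathbf J$. Choose a shortest framed word $w=xqx\,r$ without left letters whose collapsing identity fails. We show that $[w]$ is stable, contradicting Lemma 4.1(B).

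Since $T,T'$ are stable, the letters of $q$ keep their order in every word equivalent to $w$. If such a word lies outside $[w]$, its first two $x$'s enclose a proper factor $q_2$ of $q=q_1q_2q_3$. By minimality these two $x$'s can be brought together. Repeated use of $\tau$ then removes all later $x$'s. Hence
$$w\sim_{\mathbf V}q_1x^2q_2q_3\,r.$$

If $q_1$ is nonempty, restriction to $x$, the first letter of $q_1$ and the first bar gives $xyx|y\approx yx^2|y$. Substituting $x^2$ for $x$ and using $\tau$ gives $x^2y|y\approx yx^2|y$, so $x^2$ can cross $q_1$. In either case $w\sim_{\mathbf V}x^2q\,r$, contrary to the choice of $w$. ∎

**Proposition 7.2.** *The varieties $\mathbf J$ and $\mathbf J'$ are weak.*

*Proof.* For $\mathbf J$, use (F6) and (F7). Let $u\sim_{\mathbf X\wedge\mathbf Y}v$ for an incomparable pair. The skeletons agree, and for the pair $\{\mathbf F,\mathbf B\}$ so does $f$. Let $m$ be the product of the squares of the multiple letters. The following choices satisfy (W).

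- If $\mathbf X\in\{\mathbf E,\mathbf F\}$, take $u'=um$ and $v'=vm$.
- If $\mathbf X=\mathbf E^\delta$, take $u'=mu$ and $v'=mv$.
- If $\mathbf X=\mathbf B$, double the first occurrence of every multiple letter in both words.

Next, $\mathbf J'\{\tau\}\subseteq\mathbf J$, because $\sigma_1$ implies $\kappa$, and $\sigma_1,\tau$ give $xqx\,r\approx qx^2r\approx x^2q\,r$. So it suffices to prove that every $\mathbf X\subseteq\mathbf J'$ violating $\tau$ equals $\mathbf J'$.

The variety $\mathbf J_0$ satisfies $(xy)^2\approx x^2y^2$, and hence (5). Within $\mathbf J_0$, the identity $\tau$ follows from $x^2yx^2\approx x^2y$, and also from $xyx\approx x^2yx$. The latter follows from $x^2yx^2\approx yx^2$, and also from $x\approx x^2$. So (F3) and Lemma 6.2(a) show that $\mathbf X$ preserves the skeleton and $f,s,\ell$. Hence $U$ is stable for $\mathbf X$.

We construct a normal form in $\mathbf J'$. Call the first occurrence of $y$ a *point* if $f(y)<s(y)$. An occurrence that is neither first nor last commutes with any adjacent occurrence of a multiple letter, by $\sigma_1$ or $\sigma_2$.

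For each $x$ with $s(x)\le k\le\ell(x)$, insert two such occurrences of $x$ in block $k$. Gather all its non-last occurrences in that block into one power. This power commutes with non-last occurrences by $\sigma_1$, and with non-first occurrences because these can be squared. Thus block $k$ becomes
$$\Big(\prod_{s(x)\le k\le\ell(x)}x^2\Big)b_k,$$
where $b_k$ is the subsequence of its points and last occurrences.

Adjacent points commute, as do adjacent last occurrences. The order of a point $y$ and a last occurrence of $x$ in one block is preserved by $\mathbf X$: restrict to $x,y$ and the next bar, and use stability of $U$. So every identity of $\mathbf X$ holds in $\mathbf J'$. ∎

## 8. Subvarieties of $\mathbf G$

In $\mathbf G$, every occurrence of a multiple letter can be squared. By (1) and (2),
$$xy^2Zx\approx(xy)^2Zx\approx(xy)^2xZx\approx xy^2xZx.$$
Induction gives the *filling rule*: an occurrence of $x$ may be inserted or deleted anywhere between two occurrences of $x$ in one block.

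### 8.1. The lower part of the lattice

Put $\mathbf Q=\mathbf G\{x^2y^2\approx y^2x^2\}$ and $\mathbf G_0=\mathbf G\{x|x|x\approx x||x\}$.

Words are $\mathbf Q$-equivalent exactly when their skeletons and block contents agree. They are $\mathbf G_0$-equivalent exactly when their skeletons and relations $\prec$ agree. Indeed, the defining identities preserve these data. The converse is immediate for $\mathbf Q$. In $\mathbf G_0$, keep only first and last occurrences. Adjacent first occurrences of multiple letters commute through $xy\approx(xy)^2\approx(yx)^2\approx yx$, and so do adjacent last occurrences. All other relative positions are determined by $\prec$.

It follows that $\mathbf Q\wedge\mathbf G_0=\mathbf B$. A subvariety of $\mathbf G$ not containing $\mathbf B$ lies in $\mathbf E$ or $\mathbf E^\delta$, by (F3) and (1). By Lemma 6.2, one containing $\mathbf B$ either contains $\mathbf Q$ or lies in $\mathbf G_0$. It also either contains $\mathbf G_0$ or lies in $\mathbf Q$. Hence:

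> Every subvariety of $\mathbf G$ lies in $\mathbf B$, equals $\mathbf Q$ or $\mathbf G_0$, or contains $\mathbf Q\vee\mathbf G_0$.

Pairs inside $\mathbf B\subseteq\mathbf J$ satisfy (W). So does the pair $\{\mathbf Q,\mathbf G_0\}$. To see this, let $u\sim_{\mathbf B}v$. For $\mathbf X=\mathbf G_0$, insert each multiple letter $x$ in every block strictly between $f(x)$ and $\ell(x)$. The block contents then agree. For $\mathbf X=\mathbf Q$, square every block. The relation $\prec$ is then determined by the skeleton, $f$ and $\ell$.

Thus (W) can fail only for pairs of varieties that both contain $\mathbf Q$.

### 8.2. The word problem above $\mathbf Q$

Define words by adding $x$ and $y$ alternately:
$$p_0=1,\quad p_1=y|,\quad p_2=x|y|,\ \dots;\qquad q_0=1,\quad q_1=|x,\quad q_2=|x|y,\ \dots$$
Let $\rho_{ij}$ be the identity $p_i\,x^2y^2\,q_j\approx p_i\,(xy)^2\,q_j$. Its dual is equivalent to $\rho_{ji}$, and
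$$\mathbf G_1=\mathbf G\{\rho_{11}\},\qquad \mathbf G_2=\mathbf G\{\rho_{02},\rho_{20}\}.$$
Put $N(\mathbf X)=\{(i,j):\rho_{ij}\text{ fails in }\mathbf X\}$. This set is closed downwards in the coordinatewise order. Since $\mathbf G_0$ satisfies all $\rho_{ij}$ with $i+j>0$, a subvariety of $\mathbf G$ violating one of them contains $\mathbf Q$.

Let $x,y$ be distinct letters of a block. Write $x<y$ *in that block* if all its $x$'s precede all its $y$'s.

If $x,y$ share no other block, the pair $(x,y)$ has a *type* $(i,j)$. Here $i$ is maximal such that the $x$'s and $y$'s of $p_i$ form a subsequence of the part of the word before the block. Likewise, $j$ is maximal for $q_j$ and the part after the block. Types depend only on block contents.

The next lemma uses the standard method of removing critical pairs; see [11, Section 3].

**Lemma 8.1.** *Let $\mathbf Q\subseteq\mathbf X\subseteq\mathbf G$. Then $u\sim_{\mathbf X}v$ if and only if $u\sim_{\mathbf Q}v$ and, in each block, the relations $<$ agree on all pairs with type in $N(\mathbf X)$.*

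*Proof.* Suppose $u\sim_{\mathbf X}v$, and a pair of type $(i,j)$ has $x<y$ in $u$ but not in $v$. Restrict to $x,y$ and the simple letters. Put an $x$ at the start of the block and a $y$ at its end, by substitution or multiplication. Modulo (1), the block becomes $x^2y^2$ on one side and $(xy)^2$ on the other. Each other block contains at most one distinct letter. Deleting superfluous bars gives $\rho_{ij}$, so $(i,j)\notin N(\mathbf X)$.

Conversely, by the filling rule we may assume that each letter of a block occurs there exactly twice. Call these occurrences its *left end* and *right end*. Transform $u$ into $v$ by repeatedly swapping adjacent ends that occur in the opposite order in $v$.

Two left ends, or two right ends, can be swapped by filling and $(xy)^2\approx(yx)^2$. Consider the right end of $x$ and the left end of $y$. If $x,y$ share another block, use (2). Otherwise their type $(i,j)$ lies outside $N(\mathbf X)$. Then $\rho_{ij}$ identifies the arrangement $xy$ with $(xy)^2$, and filling identifies the arrangement $yx$ with $(xy)^2$. ∎

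**Proposition 8.2.** *Every weak subvariety $\mathbf V$ of $\mathbf G$ lies in $\mathbf G_1$ or $\mathbf G_2$.*

*Proof.* Otherwise, by duality, we may assume that $\rho_{11}$ and $\rho_{20}$ both fail. Take $\mathbf X=\mathbf V\{\rho_{20}\}$ and $\mathbf Y=\mathbf V\{\rho_{11}\}$.

By Lemma 8.1, the sets $y^+|x^+y^+|x^+$ and $x^+|y^+|x^+y^+$ are stable for $\mathbf V$. All squares in them are powers of letters. So a nontrivial application of $\rho_{ij}$ must act in the block $x^+y^+$, with $\varphi(x)\in x^+$ and $\varphi(y)\in y^+$. The required context is missing for $\rho_{20}$ in the first set, and for $\rho_{11}$ in the second. Therefore
$$(1,1)\in N(\mathbf X)\setminus N(\mathbf Y),\qquad (2,0)\in N(\mathbf Y)\setminus N(\mathbf X).$$

Put
$$u=x_2|y|\,x_1ax_2bx_3\,y\,aby\,|x_1x_3,\qquad v=x_2|y|\,y\,x_1ax_2bx_3\,aby\,|x_1x_3.$$
Moving the first $y$ of the long block leftwards changes only the relations $x_3<y$, $x_2<y$, $x_1<y$, one at a time. Their types are $(1,1)$, $(2,0)$, $(1,1)$. So $u\sim_{\mathbf X\wedge\mathbf Y}v$.

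The pairs $(x_i,a)$ and $(x_i,b)$ have types $(0,0)$ or $(0,1)$, both in $N(\mathbf X)$. Hence in the long blocks of $u'$ and $v'$ we have $x_1<a$, $x_2\not<a$, $x_2<b$ and $x_3\not<b$. So the last occurrences of $x_1,x_2,x_3$ in these blocks appear in this order.

In $u'$ we have $x_3<y$, hence $x_2<y$. In $v'$ we have $x_1\not<y$, hence $x_2\not<y$. Thus $u'\not\sim_{\mathbf Y}v'$, contradicting (W). ∎

**Proposition 8.3.** *The varieties $\mathbf G_1$ and $\mathbf G_2$ are weak.*

*Proof.* A subvariety of $\mathbf G_2$ violating $\rho_{11}$ has $N=\{0,1\}^2$, so it equals $\mathbf G_2$ by Lemma 8.1. Hence all proper subvarieties of $\mathbf G_2$ lie in $\mathbf G_1$, and it suffices to treat $\mathbf G_1$.

Let $\mathbf X,\mathbf Y\subseteq\mathbf G_1$ be incomparable and contain $\mathbf Q$. Then $N(\mathbf X)$ and $N(\mathbf Y)$ are incomparable downward closed subsets of the union of the two coordinate axes. Both contain $(0,0)$. By duality, assume
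$$(i,0)\in N(\mathbf X)\Rightarrow(i,0)\in N(\mathbf Y),\qquad (0,j)\in N(\mathbf Y)\Rightarrow(0,j)\in N(\mathbf X).\tag{6}$$

Let $u\sim_{\mathbf X\wedge\mathbf Y}v$. By Lemma 8.1, $u\sim_{\mathbf Q}v$, and the two words agree on all pairs with type in $N(\mathbf X)\cap N(\mathbf Y)$. Assume again that each letter of a block occurs there exactly twice.

Call a left end *outer* if it is the first occurrence of its letter in the word. Call a right end *outer* if it is the last occurrence. All other ends are *inner*. For a pair $(x,y)$ of type $(i,j)$, we have $i=0$ exactly when the left end of $y$ is outer. Likewise, $j=0$ exactly when the right end of $x$ is outer. If both these ends are outer, the type exists and is $(0,0)$.

Construct $u',v'$ by performing the following operations in each block.

1. Remove all inner left ends from both words.
2. In each maximal run of right ends in $v$, put the outer ones first, in the order they have in $u$.
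3. For each removed left end, of $y$ say, define its *anchor*. This is the last outer right end preceding it in the original $u$ whose letter $x$ gives a pair $(x,y)$ with type in $N(\mathbf X)$. In both words, reinsert the left end just after its anchor, or at the start of the block if there is no anchor.

After operation 2, the outer right ends have the same order in both words. Indeed, those in different runs of $v$ are separated by an outer left end, and $u,v$ agree on pairs of type $(0,0)$.

Each reinserted end precedes its own right end. This is clear in $u$. By (6), the anchor of $y$ precedes the left end of $y$ in the original $v$, and hence its right end. Operation 2 keeps the anchor before that right end, whether the latter is inner or outer.

We now compare the four words. Pairs involving an outer left end keep their order in passing from $u$ to $u'$ and from $v$ to $v'$. By (6), $u'$ and $v'$ therefore agree on those with type in $N(\mathbf Y)$.

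On pairs consisting of an outer right end and an inner left end, $u'$ and $v'$ agree by construction. If such a pair has type in $N(\mathbf X)$, the choice of anchors shows that its order is the one in $u$. By (6), this is also its order in $v$.

Pairs of two inner ends have no type in $N(\mathbf X)\cup N(\mathbf Y)$. So Lemma 8.1 gives $u\sim_{\mathbf X}u'\sim_{\mathbf Y}v'\sim_{\mathbf X}v$. ∎

## 9. Proof of the Main Theorem

Permutability implies weak permutability. The varieties in items 2–5 are weak by Propositions 3.1, 5.4, 7.2 and 8.3.

Conversely, let $\mathbf V$ be weak but neither completely regular nor $fi$-permutable. By (F1), it is aperiodic. If it contains $\mathbf D_2$, Section 5 gives item 3.

Otherwise, by Proposition 6.1, it contains $\mathbf B$ and, up to duality, satisfies (5). If $xyx\approx x^2yx$ fails, Proposition 7.1 gives item 4. If that identity holds, then $\mathbf V\subseteq\mathbf G$ by (F8), and Proposition 8.2 gives item 5. ∎

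The proof also determines exactly where the two permutability conditions differ. Let $\mathbf{Ab}_p$ denote the variety of abelian groups of prime exponent $p$.

**Corollary.** *A weakly $fi$-permutable monoid variety is $fi$-permutable if and only if it contains none of $\mathbf{Ab}_p\vee\mathbf{SL}$, $\mathbf C_3\vee\mathbf D_2$ and $\mathbf E\vee\mathbf E^\delta$.*

*Proof.* These varieties are not $fi$-permutable [1, Lemma 4.1]. A completely regular variety containing no $\mathbf{Ab}_p\vee\mathbf{SL}$ consists of groups or of idempotent monoids, so it is $fi$-permutable. By the proof above, a weak variety that is neither completely regular nor $fi$-permutable contains $\mathbf C_3\vee\mathbf D_2$ or $\mathbf B$. ∎
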